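\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\p}[1]{\medskip\noindent{\bfseries #1.}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\thk}{\operatorname{th}}
\newcommand{\ZC}{$\mathcal{Z}_{\max}$}
\newcommand{\bx}{\mathbf{x}}

\title[Folds, polytopes and JSJ decompositions]
{Folds, polytopes and JSJ decompositions for two-generator one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardam, Kielak and Logan showed that a two-generator one-relator group with abelianisation $\mathbb{Z}^2$ and no Baumslag--Solitar subgroups has non-trivial \ZC{}-JSJ decomposition exactly when its Friedl--Tillmann polytope is a segment of positive length, and they characterised the relators for which this happens.

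We give a short, elementary proof of their theorem. Folding and the Freiheitssatz replace $L^2$-torsion and the structure theory of JSJ decompositions, and groups with and without torsion are treated together.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $G=\langle a,b\mid R\rangle$, where $R$ is a non-trivial element of the derived subgroup $F(a,b)'$. The relator traces a closed path in the plane, and Friedl--Tillmann \cite{FT} obtained a polytope from the convex hull of this path by subtracting a unit square. The \ZC{}-JSJ decomposition of $G$ is an object of a quite different kind, defined using all actions of $G$ on trees with maximal virtually cyclic edge stabilisers of infinite centre \cite[Section 9.5]{GL}.

The main theorem of Gardam--Kielak--Logan \cite[Theorem A]{GKL} says that the polytope decides whether this decomposition is trivial. The purpose of this paper is to prove that theorem by elementary means. It was stated for groups with no Baumslag--Solitar subgroups; the only such subgroup we need to exclude is $\operatorname{BS}(1,1)=\mathbb{Z}^2$.

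\begin{thmletter}[Theorem \ref{thm:mainBody}]
\label{thm:main}
Let $R\in F(a,b)'\setminus\{1\}$, and suppose that $G=\langle a,b\mid R\rangle$ has no subgroup isomorphic to $\mathbb{Z}^2$. Then the three conditions below are equivalent.
\begin{enumerate}
\item The \ZC{}-JSJ decomposition of $G$ is non-trivial.
\item Some shortest word $W$ in the $\aut(F(a,b))$-orbit of $R$ lies in $\langle a,b^{-1}ab\rangle$ and is not conjugate to any power of $[a,b]$.
\item The Friedl--Tillmann polytope of $\langle a,b\mid R\rangle$ is a line segment of positive length.
\end{enumerate}
\end{thmletter}

\p{One-edge splittings}
We deduce Theorem \ref{thm:main} from a list of all the one-edge \ZC{}-splittings of $G$. Each of them is visible in the relator after a change of basis.

\begin{thmletter}[Theorem \ref{thm:splitBody}]
\label{thm:split}
For $G$ as in Theorem \ref{thm:main}, the non-trivial one-edge splittings of $G$ over \ZC{} subgroups are precisely the HNN-extensions
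\[
\langle x_0,x_1,y\mid R_0(x_0,x_1),\ y^{-1}x_0y=x_1\rangle,
\]
where $(x_0,y)$ is a basis of $F(a,b)$ and $R$ is conjugate to $R_0(x_0,y^{-1}x_0y)$.
\end{thmletter}

The proof runs as follows. Among the free splittings of $F(a,b)$ that map to the given splitting of $G$, take one with the fewest edges. The map must fold somewhere, and the fold shows that the edge group is generated by a primitive element $x$. Ping-pong then shows that, for a suitable basis $(x,y)$, the vertex group is generated by $x$ and $y^{-1}xy$. These two elements satisfy a relation, since $G$ is not free. By the Freiheitssatz, this can only happen if $R$ itself is conjugate to a word in them.

\begin{example}
Let $R=\big((ab)^m(ba)^{-m}\big)^n$ with $m,n>1$. The group $G$ has torsion, so it is hyperbolic and contains no $\mathbb{Z}^2$. The relator climbs one staircase from $(0,0)$ to $(m,m)$ and descends another, and the polytope is the segment from $(0,0)$ to $(m-1,m-1)$. In the basis $(x_0,y)=(ab,a)$ we have $R_0=(x_0^mx_1^{-m})^n$, and the resulting HNN-extension is a \ZC{}-JSJ decomposition of $G$.
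\end{example}

\p{Earlier work}
The proof in \cite{GKL} has two separate halves. For torsion-free groups, it first extends \ZC{}-JSJ theory to algebraically hyperbolic groups. It then applies the description of two-generator splittings due to Kapovich--Weidmann \cite{KW1,KW2} and extended in \cite{GKL2}. Finally it computes an $L^2$-torsion polytope, using the Atiyah conjecture for one-relator groups \cite{JL}. For groups with torsion, it relies on Pride's solution of the isomorphism problem \cite{Pride} and on results of Levitt and Logan about outer automorphism groups \cite{Levitt,Logan}. Both halves use Whitehead's peak reduction.

Some of these steps have alternatives. Once the splitting is known to be an HNN-extension, the $L^2$ computation can be replaced by the formula relating the thickness of the polytope to the ranks of edge groups. This formula is due to Friedl--Tillmann under a residual hypothesis \cite{FT}, and to Henneke--Kielak for torsion-free groups in general \cite[Theorem 6.4]{HK}, whose proof uses agrarian invariants. Also, a recent preprint \cite{OAI} announces that one-relator groups without Baumslag--Solitar subgroups are hyperbolic, which would remove the need to extend JSJ theory. We use none of the results in these two paragraphs.

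Several of our ideas do have precedents. Folding of trees is due to Stallings \cite{Stallings} and Bestvina--Feighn \cite{BF}. That a two-generator group acting on a tree has a generating pair in the position found in Section \ref{sec:folds} goes back to Kapovich--Weidmann \cite{KW1,KW2}; we prove the case we need directly. Following the height of a character along the relator comes from Brown's algorithm \cite{Brown}, and thickness was related to Magnus' splitting in \cite[Section 7]{FT}. The simplifications offered here are the use of the Freiheitssatz to recover the relator from the splitting, a letter count in the Euclidean algorithm which replaces peak reduction, and the reading of the JSJ decomposition straight from Theorem \ref{thm:split}.

\p{Outline of the paper}
Section \ref{sec:background} contains the definitions and the classical results we quote. In Section \ref{sec:polytopes} we translate the shape of the polytope into a property of the relator. We prove Theorem \ref{thm:split} in Section \ref{sec:folds}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

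\section{JSJ-theory and one-relator groups}
\label{sec:background}

In this section we set up notation and show that primitive elements generate malnormal subgroups. This is the only place where we exclude $\mathbb{Z}^2$, and the only place where torsion matters.

\begin{convention}
From now on $F=F(a,b)$, the relator $R$ lies in $F'\setminus\{1\}$, and $G=\langle a,b\mid R\rangle$ has no subgroup isomorphic to $\mathbb{Z}^2$. A ``basis'' is an ordered basis of $F$, and an element of a basis is called primitive. We use the same letter for an element of $F$ and its image in $G$.
\end{convention}

\p{JSJ decompositions}
Groups act on simplicial trees without inversions, and we use Bass--Serre theory \cite{Serre} freely. A subgroup is \emph{elliptic} in a tree if it fixes a vertex. A $G$-tree is \emph{non-trivial} if $G$ is not elliptic, and \emph{one-edge} if it has a single orbit of edges.

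A \emph{\ZC{} subgroup} of $G$ is a maximal virtually-$\mathbb{Z}$ subgroup with infinite centre, and a \emph{\ZC{}-tree} is a $G$-tree all of whose edge stabilisers are \ZC{} subgroups. A subgroup is \emph{universally elliptic} if it is elliptic in all \ZC{}-trees, and a \ZC{}-tree is \emph{universally elliptic} if its edge stabilisers are. A tree $T$ \emph{dominates} $T'$ if the vertex stabilisers of $T$ are elliptic in $T'$. A \emph{\ZC{}-JSJ tree} is a universally elliptic \ZC{}-tree dominating all other such trees, and its quotient graph of groups is a \emph{\ZC{}-JSJ decomposition}.

As in \cite{GKL}, the \ZC{}-JSJ decomposition is called \emph{trivial} if the one-point tree is a \ZC{}-JSJ tree. So it is non-trivial exactly when $G$ has a non-trivial universally elliptic \ZC{}-tree. In \cite{GKL} the decomposition of the Fuchsian group $\langle a,b\mid[a,b]^n\rangle$, $n>1$, is declared trivial by convention. We will see in Section \ref{sec:main} that this agrees with the definition.

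\begin{lemma}
\label{lem:collapse}
A finitely generated subgroup $K\leqslant G$ which is elliptic in every one-edge \ZC{}-tree is universally elliptic.
\end{lemma}

\begin{proof}
If $K$ is not elliptic in a \ZC{}-tree, then some $g\in K$ translates along an axis \cite[Section I.6.5]{Serre}. Choose an edge of this axis and collapse all edges outside its orbit. The result is a one-edge \ZC{}-tree in which $g$ still translates along an axis.
\end{proof}

\p{Classical results}
Apart from Bass--Serre theory, we need three results.

\begin{theorem}
\label{thm:classical}
Let $(x,y)$ be a basis, and write $x_i=y^{-i}xy^i$.
\begin{enumerate}
\item\label{nielsen} \textup{(Nielsen \cite[Proposition I.4.5]{LS})} An automorphism of $F$ acting trivially on $F/F'$ is inner.
\item\label{magnus} \textup{(Magnus' Freiheitssatz, in its HNN form \cite[Section IV.5]{LS})} Suppose $R$ is conjugate to a cyclically reduced word in $x_0,\dots,x_m$ which involves both $x_0$ and $x_m$. Then $x_0,\dots,x_{m-1}$ freely generate a free subgroup of $G$.
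\item\label{newman} \textup{(Newman \cite[Lemma 2.1]{Newman})} If $G$ has torsion and $R$ is not conjugate to a power of $x$, then $\langle x\rangle$ is malnormal in $G$.
\end{enumerate}
\end{theorem}

Here a subgroup $K\leqslant G$ is \emph{malnormal} if $K\cap g^{-1}Kg=1$ whenever $g\notin K$. Since $R\in F'\setminus\{1\}$, it is never conjugate to a power of a primitive element.

\begin{lemma}
\label{lem:malnormal}
If $x$ is primitive, then $\langle x\rangle$ is an infinite malnormal subgroup of $G$. It is a \ZC{} subgroup, and no other \ZC{} subgroup contains a non-trivial power of $x$.
\end{lemma}

\begin{proof}
As $R\in F'$, there is a homomorphism $\alpha\colon G\to\mathbb{Z}$ with $\alpha(x)=1$, so $x$ has infinite order. If $G$ has torsion, malnormality is Theorem \ref{thm:classical}(\ref{newman}). Suppose $G$ is torsion-free and $g^{-1}x^kg=x^l$ with $k\neq0$. Applying $\alpha$ gives $k=l$, so the element $h=gx^{-\alpha(g)}$ of $\ker\alpha$ commutes with $x^k$. If $h\neq1$ then $\langle h,x^k\rangle\cong\mathbb{Z}^2$. Hence $h=1$ and $g\in\langle x\rangle$.

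A virtually-$\mathbb{Z}$ subgroup containing a non-trivial power of $x$ normalises a non-trivial subgroup of $\langle x\rangle$, so it lies in $\langle x\rangle$ by malnormality. The second sentence of the lemma follows.
\end{proof}

\section{Relators and Friedl--Tillmann polytopes}
\label{sec:polytopes}

In this section we show that the polytope is flat in a given direction exactly when $R$ is conjugate into a corresponding subgroup of $F$. Everything takes place in the free group.

\p{The polytope}
For a basis $\bx=(x,y)$, let $R_\bx$ be the cyclically reduced cyclic word in $x$ and $y$ that represents the conjugacy class of $R$, and let $|R_\bx|$ be its length. This word traces a closed path in $H_1(F;\mathbb{R})$, which we identify with $\mathbb{R}^2$ using $\bx$. The convex hull of the path is a Minkowski sum $P_\bx+[0,1]^2$ for a unique polytope $P_\bx$, which has integral vertices and is defined up to translation \cite[Section 2.3]{FT}. The \emph{Friedl--Tillmann polytope} of $\langle a,b\mid R\rangle$ is $P_{(a,b)}$.

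A \emph{character} is an epimorphism $\phi\colon F\to\mathbb{Z}$. We regard it also as a linear function on $H_1(F;\mathbb{R})$, and call its values along the path \emph{heights}. The \emph{thickness} $\thk_\bx(\phi)$ is the length of the interval $\phi(P_\bx)$. Such lengths add under Minkowski sums, so
\begin{equation}
\label{eq:thickness}
\thk_\bx(\phi)=(\text{greatest height})-(\text{least height})-|\phi(x)|-|\phi(y)|.
\end{equation}
The basis $(x,y)$ is \emph{adapted} to $\phi$ if $\phi(x)=0$ and $\phi(y)=1$. Each basis is adapted to exactly one character. The Euclidean algorithm turns any basis into one adapted to a given character, and we now follow its effect on the relator.

\begin{lemma}
\label{lem:euclid}
For every basis $\bx$ and character $\phi$, there is a basis $\bx'$ adapted to $\phi$ such that
\begin{enumerate}
\item $\thk_{\bx'}(\phi)=\thk_\bx(\phi)$, and
\item if $\thk_\bx(\phi)=0$ then $|R_{\bx'}|\leqslant|R_\bx|$.
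\end{enumerate}
\end{lemma}

\begin{proof}
Swapping or inverting basis elements changes neither thickness nor length. So we may assume that $p=\phi(x)$ and $q=\phi(y)$ satisfy $p\geqslant q\geqslant0$. If $q=0$ then $p=1$, and we take $\bx'=(y,x)$. Otherwise put $z=xy^{-1}$. By induction on $p+q$, it suffices to check (1) and (2) for the basis $(z,y)$.

The height has its local maxima in the middle of the subwords $xy^{-1}$ and $yx^{-1}$ of $R_\bx$, which we call \emph{peaks}. It has its local minima in the middle of the subwords $x^{-1}y$ and $y^{-1}x$, which we call \emph{valleys}. Peaks and valleys alternate, so there is the same number $n$ of each.

Substituting $x=zy$ creates one cancelling pair $yy^{-1}$ at each peak, and no others. Delete these pairs. Any further cancellation would be a subword $zz^{-1}$ coming from a subword $xy^{-1}yx^{-1}$ of $R_\bx$, which is impossible. So we have obtained $R_{(z,y)}$.

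For (1), note that we have inserted a vertex in each $x$-edge of the path, at height $q$ below its top, and have then removed the local maxima. The least height is unchanged, as $p\geqslant q$. The greatest height drops by exactly $q$: each old vertex that is not a local maximum is at least $q$ below one of its neighbours, while the $y$-edge of a highest peak descends by exactly $q$. Since $|\phi(z)|+|\phi(y)|=(p+q)-q$, formula \eqref{eq:thickness} gives (1).

For (2), let $N$ be the number of letters $x^{\pm1}$ in $R_\bx$, so the length has changed by $N-2n$. If $\thk_\bx(\phi)=0$, then the heights lie in an interval of length $p+q$. A letter $x^{\pm1}$ belonging to no peak or valley would be the middle letter of a subword of length three along which the height changes by at least $p+2q$. So each letter $x^{\pm1}$ belongs to one of the $2n$ peaks and valleys. Each of these contains only one such letter, whence $N\leqslant2n$.
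\end{proof}

\p{Thin characters}
Given a character $\phi$, choose an adapted basis $(x,y)$ and set
\[
H_\phi=\langle x,\,y^{-1}xy\rangle\leqslant F.
\]
Any other adapted basis is congruent modulo $F'$ to some $(x^{\pm1},yx^k)$, and so is conjugate to this pair by Theorem \ref{thm:classical}(\ref{nielsen}). The pair $(x^{\pm1},yx^k)$ gives the same subgroup as $(x,y)$. Hence $H_\phi$ is well defined up to conjugacy. Using the basis $(x,y^{-1})$, we see that $H_{-\phi}$ is conjugate to $H_\phi$.

We call $\phi$ \emph{thin} if $R$ is conjugate into $H_\phi$. This property does not depend on a basis.

\begin{proposition}
\label{prop:thin}
Let $\bx=(x,y)$ be any basis. A character $\phi$ is thin if and only if $\thk_\bx(\phi)=0$. If $\bx$ is adapted to a thin character, then some cyclic shift of $R_\bx$ lies in $\langle x,y^{-1}xy\rangle$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:euclid} we may assume that $\bx$ is adapted to $\phi$. By \eqref{eq:thickness}, thickness zero then means that the vertices of the path have exactly two heights. In this case the letters $y^{-1}$ and $y$ alternate around $R_\bx$, so a cyclic shift beginning with $y^{-1}$ is a product of powers of $x$ and $y^{-1}xy$. Conversely, such a product visits only the heights $0$ and $-1$, and neither free nor cyclic reduction adds new heights. Both heights survive, because $R$ is not conjugate to a power of $x$.
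\end{proof}

\begin{corollary}
\label{cor:shape}
Let $\bx=(x,y)$ be any basis.
\begin{enumerate}
\item $P_\bx$ is two-dimensional if and only if no character is thin.
\item $P_\bx$ is a segment of positive length if and only if there is exactly one pair $\pm\phi$ of thin characters.
\item $P_\bx$ is a point if and only if every character is thin, if and only if $R$ is conjugate to a power of $[x,y]$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:thin}, the thin characters are those which are constant on the integral polytope $P_\bx$. This gives everything but the last equivalence. For that, $P_\bx$ is a point exactly when the convex hull of the path is a unit square. The path does not backtrack, so this means that it runs round the boundary of a unit square some number of times.
\end{proof}

\section{Splittings and folds}
\label{sec:folds}

In this section we prove Theorem \ref{thm:split}. We let $F$ act on every $G$-tree through the quotient map, and we begin by finding a primitive element that generates an edge stabiliser.

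\begin{lemma}
\label{lem:fold}
Let $T$ be a non-trivial \ZC{}-tree. Then there is a basis $(x,y)$ such that $y$ translates along an axis in $T$, and some edge of this axis has stabiliser $\langle x\rangle$ in $G$.
\end{lemma}

\begin{proof}
A \emph{model} is an $F$-tree $S$ with trivial edge stabilisers and finitely many orbits of edges, together with an equivariant map $f\colon S\to T$ sending edges to edges. Models exist: map the Cayley tree of $F$ equivariantly to $T$, sending vertices to vertices and edges to geodesics, then subdivide, and collapse the edges that map to points. Fix a model with the least number of orbits of edges. It has the following property.
\begin{itemize}
\item[$(*)$] If two oriented edges $e,e'$ of $S$ have the same initial vertex and $f(e)=f(e')$, then $e'=ge$ for some $g\in F$.
\end{itemize}
Indeed, $e'$ is not a translate of the reverse of $e$, as $T$ has no inversions. So if $(*)$ fails, then $e$ and $e'$ lie in different orbits of unoriented edges. Fold $ge$ onto $ge'$ for every $g\in F$. The quotient is a tree \cite[Section 2]{BF} through which $f$ factors. Its edge stabilisers are still trivial, since no two edges in one orbit have been identified. This is a model with fewer orbits of edges, a contradiction.

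Because edge stabilisers are trivial, $F$ is the free product of the vertex groups of $S/F$ and the fundamental group of the underlying graph. We use this decomposition in each of the following steps.

\step{Step 1: finding $x$}
The element $R$ moves every edge of $S$ but acts trivially on $T$, so $f$ is not injective. A locally injective map of trees is injective, so $f$ identifies two distinct edges with a common initial vertex $v$. By $(*)$ they are $e$ and $ge$, where $g$ is a non-trivial element of the stabiliser $F_v$. Now $F_v$ is a free factor of $F$, and it is proper because $F$ does not fix $f(v)$. As $F$ has rank two, $F_v=\langle x\rangle$ with $x$ primitive. The non-trivial power $g$ of $x$ fixes $f(e)$, so $G_{f(e)}=\langle x\rangle$ by Lemma \ref{lem:malnormal}.

\step{Step 2: the image of $e$ does not separate $S/F$}
Suppose it does. Remove from $S$ the interiors of all translates of $e$, and let $A$ and $B$ be the stabilisers of the components containing $v$ and the other endpoint of $e$, respectively. Then $F=A*B$ and $x\in A$, so either $B=1$ or $A=\langle x\rangle$. Thus one of these two components, say $C$, has stabiliser $K\leqslant\langle x\rangle$, and so $K$ fixes $f(e)$.

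The edges leaving $C$ are the $K$-translates of $e$. Hence $f$ sends all of their outer endpoints to one vertex $u$, which is fixed by $K$. Redefine $f$ to send $C\cup Ke$ to $u$, do the same equivariantly on the translates of $C\cup Ke$, and collapse the edges that now map to points. This gives a model with fewer orbits of edges, a contradiction.

\step{Step 3: finding $y$}
By Step 2, the image of $e$ lies on an embedded circle in $S/F$, possibly a loop. Lift this circle to a path in $S$ that starts with $e$, and choose $y\in F$ so that the path ends at $yv$. Then $y$ is a stable letter for a maximal tree of $S/F$ containing all but the last edge of the circle. So $\langle x\rangle*\langle y\rangle$ is a free factor of $F$, and by rank it is all of $F$.

The $\langle y\rangle$-translates of the path form a line. At each vertex of this line, the two outgoing edges of the line project to different oriented edges of $S/F$. By $(*)$, the map $f$ embeds the line in $T$. Its image is an axis for $y$ which contains $f(e)$.
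\end{proof}

\begin{theorem}[Theorem \ref{thm:split}]
\label{thm:splitBody}
Let $(x,y)$ be a basis adapted to a thin character $\phi$. Write $x_0=x$ and $x_1=y^{-1}xy$, so that $R$ is conjugate to a word $R_0(x_0,x_1)$. Then
\begin{equation}
\label{eq:hnn}
G=\langle x_0,x_1,y\mid R_0(x_0,x_1),\ y^{-1}x_0y=x_1\rangle
\end{equation}
is an HNN-extension with stable letter $y$, whose vertex group is the image of $H_\phi$. Its Bass--Serre tree $T_{(x,y)}$ is a non-trivial one-edge \ZC{}-tree, and every non-trivial one-edge \ZC{}-tree is of this form.
\end{theorem}

\begin{proof}
The presentation \eqref{eq:hnn} is obtained by Tietze transformations. The elements $x_0$ and $x_1$ have infinite order in $G$, and hence in $\langle x_0,x_1\mid R_0\rangle$, so \eqref{eq:hnn} is an HNN-extension. Its edge group $\langle x\rangle$ is a \ZC{} subgroup by Lemma \ref{lem:malnormal}.

Conversely, let $T$ be a non-trivial one-edge \ZC{}-tree. Lemma \ref{lem:fold} gives a basis $(x,y)$ and an edge $e$ on the axis $L$ of $y$ with $G_e=\langle x\rangle$. Put $x_i=y^{-i}xy^i$. Every edge of $T$ is a translate of $e$ and $\langle x\rangle$ is malnormal, so for $k\neq0$ the only edge fixed by $x^k$ is $e$.

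\step{Step 1: $y$ has translation length one}
Suppose the translation length is at least two. Let $U$ be the set of vertices of $T$ whose nearest point on $L$ is an endpoint of $e$, and let $V$ be the set of all other vertices. Let $k\neq0$. Then $y^ke$ is disjoint from $e$, so $y^kU\subseteq V$.

If $w\in V$, then the geodesic from $e$ to $w$ begins with an edge $e'$ of $L$, at an endpoint $u$ of $e$. The edge $x^ke'$ also begins at $u$, and it differs from both $e$ and $e'$, so it leaves $L$. Hence the point of $L$ nearest to $x^kw$ is $u$, and $x^kV\subseteq U$. By the ping-pong lemma $G$ is freely generated by $x$ and $y$, contradicting $R\neq1$.

\step{Step 2: $x_0$ and $x_1$ satisfy a relation}
We now have $e=[u,yu]$ for some vertex $u$. Therefore $T/G$ is a loop, and $G$ is the HNN-extension of $G_u$ in which the stable letter $y$ conjugates $\langle x_0\rangle$ to $\langle x_1\rangle$. The subgroup $H=\langle x_0,x_1\rangle$ of $G_u$ contains both associated subgroups. So by Britton's lemma, the HNN-extension
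\[
\langle H,y\mid y^{-1}x_0y=x_1\rangle
\]
embeds in $G$, and its image meets $G_u$ in $H$. The image contains $x$ and $y$, so it is all of $G$, and $G_u=H$. If $H$ were freely generated by $x_0$ and $x_1$, then $G$ would be freely generated by $x$ and $y$, again contradicting $R\neq1$.

\step{Step 3: $R$ is conjugate to a word in $x_0$ and $x_1$}
The exponent sum of $y$ in $R$ is zero. Hence, for some $m\geqslant0$, the relator is conjugate to a cyclically reduced word in $x_0,\dots,x_m$ which involves both $x_0$ and $x_m$. If $m\geqslant2$, then $x_0$ and $x_1$ freely generate $H$ by Theorem \ref{thm:classical}(\ref{magnus}), contrary to Step 2. So $m\leqslant1$, and $(x,y)$ is adapted to a thin character. The trees $T$ and $T_{(x,y)}$ have the same vertex group, edge group and stable letter, so they are isomorphic.
\end{proof}

\section{The main theorem}
\label{sec:main}

It remains to combine Corollary \ref{cor:shape} with Theorem \ref{thm:splitBody}. The argument also identifies the \ZC{}-JSJ decomposition, as in \cite[Corollary C]{GKL}.

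\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:mainBody}
Let $R\in F(a,b)'\setminus\{1\}$, and suppose that $G=\langle a,b\mid R\rangle$ has no subgroup isomorphic to $\mathbb{Z}^2$. Then the three conditions below are equivalent.
\begin{enumerate}
\item\label{main:1} The \ZC{}-JSJ decomposition of $G$ is non-trivial.
\item\label{main:2} Some shortest word $W$ in the $\aut(F(a,b))$-orbit of $R$ lies in $\langle a,b^{-1}ab\rangle$ and is not conjugate to any power of $[a,b]$.
\item\label{main:3} The Friedl--Tillmann polytope of $\langle a,b\mid R\rangle$ is a line segment of positive length.
\end{enumerate}
When they hold, \eqref{eq:hnn} is a \ZC{}-JSJ decomposition of $G$, and its vertex group is universally elliptic.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:shape}, condition (\ref{main:3}) says that there is exactly one pair $\pm\phi$ of thin characters, and if it fails then either no character or every character is thin. Note also that the words in the $\aut(F)$-orbit of $R$ are the expressions for $R$ in the various bases, with the basis elements renamed $a$ and $b$. This set is closed under conjugation.

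\medskip
\noindent(\ref{main:2}) $\Rightarrow$ (\ref{main:3})
Let $W$ express $R$ in the basis $\bx$. The character to which $\bx$ is adapted is thin. As $W$ is not conjugate to a power of $[a,b]$, Corollary \ref{cor:shape} applied to $\bx$ shows that not every character is thin. So (\ref{main:3}) holds.

\medskip
\noindent(\ref{main:3}) $\Rightarrow$ (\ref{main:2})
Let $\phi$ be thin, and choose a basis $\bx$ minimising $|R_\bx|$. Then $\thk_\bx(\phi)=0$ by Proposition \ref{prop:thin}, so by Lemma \ref{lem:euclid} we may take $\bx$ to be adapted to $\phi$. By Proposition \ref{prop:thin} again, a cyclic shift of $R_\bx$ gives a shortest word $W$ lying in $\langle a,b^{-1}ab\rangle$. Not every character is thin, so $W$ is not conjugate to a power of $[a,b]$ by Corollary \ref{cor:shape}.

\medskip
\noindent(\ref{main:3}) $\Rightarrow$ (\ref{main:1})
Let $\pm\phi$ be the thin characters, let $(x,y)$ be adapted to $\phi$, and let $H$ be the image of $H_\phi$ in $G$. By Theorem \ref{thm:splitBody}, the vertex stabilisers of every non-trivial one-edge \ZC{}-tree are the conjugates of $H$. So $H$ is universally elliptic by Lemma \ref{lem:collapse}. It follows that the non-trivial tree $T_{(x,y)}$ is universally elliptic and dominates every \ZC{}-tree. This proves (\ref{main:1}) and the last sentence of the theorem.

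\medskip
\noindent(\ref{main:1}) $\Rightarrow$ (\ref{main:3})
Let $T$ be a non-trivial universally elliptic \ZC{}-tree. By Lemma \ref{lem:collapse} there is a non-trivial one-edge \ZC{}-tree, so some character is thin by Theorem \ref{thm:splitBody}. By Lemma \ref{lem:fold} there is a basis $(x,y)$ such that $\langle x\rangle$ is an edge stabiliser of $T$, and so is universally elliptic. If every character were thin, then the \ZC{}-tree $T_{(y,x)}$ would be defined, and its stable letter $x$ would not be elliptic in it. Hence some but not all characters are thin, and (\ref{main:3}) holds.
\end{proof}

\end{document}
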